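\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\mathbf e}
\newcommand{\sS}{\mathsf S}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\res}[1]{\left\langle#1\right\rangle}

\title{Chromatic statistics and winding numbers for triangulations and Fu{\ss}--Catalan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacher and Krattenthaler counted triangulations of a convex polygon, and Fu{\ss}--Catalan complexes, by the colour distribution of their vertices. We refine their formulae by also prescribing the numbers of positively and negatively oriented simplices, that is, the winding number. For triangulations the joint distribution is given by a closed formula. In any dimension, and for any identification of colours, we obtain an exact formula as a sum of non-negative terms and an asymptotic formula, and we determine precisely when a closed formula exists. The result for triangulations rests on a product evaluation for a residue of three Jacobi polynomials.
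\end{abstract}

\section{Introduction}

\subsection{Two refinements of Catalan and Fu{\ss}--Catalan numbers}

A convex polygon with $n+2$ vertices has $\frac1{n+1}\binom{2n}n$ triangulations. Bacher and Krattenthaler \cite{BK} introduced $d$-dimensional analogues of these, the \emph{Fu{\ss}--Catalan complexes}. The rooted ones with $n$ maximal simplices are counted by the Fu{\ss}--Catalan number $\frac1n\binom{dn}{n-1}$. Such a complex carries two canonical colourings, and each of them gives a refinement of this number.

First, its vertices can be properly coloured with $d+1$ colours $c_0,\dots,c_d$, in only one way once the root is coloured. The main theorem of \cite{BK} states that
\begin{equation}\label{eq:BK}
n^{d-1}\binom{n-e_0-1}{e_0}\prod_{i=1}^d\frac1{n-e_i}\binom{n-e_i}{e_i}
\end{equation}
rooted complexes have $e_i+1$ vertices of colour $c_i$ for each $i$, where $e_0+\dots+e_d=n-1$. A similar product holds after any identification of colours \cite[Theorem~2.2]{BK}. Einolf, Muth and Wilkinson \cite{EMW} later obtained \eqref{eq:BK} in the language of coloured rooted trees and extended it to forests.

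Second, the maximal simplices can be given signs in checkerboard fashion, with a positive simplex at the root. The number of rooted complexes with $p$ positive and $q$ negative simplices is
\begin{equation}\label{eq:Callan}
\frac1p\binom{dp}q\binom{dq}{p-1}.
\end{equation}
In equivalent forms, this was found by Bacher \cite{Ba}, who proved it for $d\le6$, and by Callan \cite{Ca} for all $d$.

The two colourings are linked, as is explained in \cite[Section~1.3]{BK}. The vertex colouring folds the complex onto a single simplex, the signs record where the folding preserves orientation, and $p-q$ is the degree of the folding on the boundary. For $d=2$ this is a winding number. The joint distribution of the two statistics does not seem to have been determined before.

\subsection{A common refinement: short outline of this paper}

We determine the joint distribution in every dimension and for every identification of colours. Triangulations are treated in Theorem~\ref{thm:tri} below, and the general results are stated in Section~\ref{sec:gen}. Theorem~\ref{thm:signed} is a closed formula for a still finer statistic, from which Corollary~\ref{cor:sum} gives the joint distribution as a sum. This sum collapses to a product when one colour is singled out (Theorem~\ref{thm:one}), and it can always be evaluated asymptotically (Theorem~\ref{thm:asy}).

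In view of \eqref{eq:BK}, \eqref{eq:Callan} and Theorem~\ref{thm:tri}, one would hope for a closed formula in all cases. Theorem~\ref{thm:no} shows that there is none: the cases covered by \eqref{eq:Callan} and by Theorems~\ref{thm:tri} and~\ref{thm:one} are the only ones in which the joint distribution is a finite sum of hypergeometric terms.

Section~\ref{sec:LG} contains the proofs of Theorems~\ref{thm:signed} and~\ref{thm:one}. As in \cite{BK}, the tool there is Lagrange--Good inversion. Theorems~\ref{thm:tri}, \ref{thm:asy} and~\ref{thm:no} need different arguments, which occupy Sections~\ref{sec:tri}, \ref{sec:asy} and~\ref{sec:no}.

\subsection{$3$-Coloured triangulations with a given winding number}

Fix a convex polygon with $n+2$ vertices and a root edge, directed counterclockwise. A triangulation has a unique proper colouring by $c_0,c_1,c_2$ in which the root edge runs from $c_1$ to $c_2$. Call a triangle \emph{positive} if $c_0,c_1,c_2$ appear on it in counterclockwise order, and \emph{negative} otherwise. Adjacent triangles have opposite signs, and the triangle on the root edge is positive. We write $(2m+1)!!=1\cdot3\cdots(2m+1)$.

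\begin{thm}\label{thm:tri}
Let $p,q$ be positive integers, let $n=p+q$, and let $e_0,e_1,e_2$ be non-negative integers with sum $n-1$. Put $\chi(t)=(t-e_0)(t-e_1)(t-e_2)$ and
\[
\Delta=\frac{p(2q+1)^2\chi(p)-q(2p+1)^2\chi(q)}{p-q}.
\]
Then the number of triangulations of the rooted $(n+2)$-gon with $e_i+1$ vertices of colour $c_i$, $i=0,1,2$, and with $p$ positive and $q$ negative triangles, is
\begin{equation}\label{eq:tri}
(p-e_0)\,\Delta\,\frac{2\,(2p-1)!!\,(2q-1)!!}{(n+1)!}
\prod_{i=0}^2\frac{(n-1-e_i)!}{(2e_i+1)!!\,(p-e_i)!\,(q-e_i)!}
\end{equation}
if $e_0,e_1,e_2\le\min(p,q)$, and $0$ otherwise. Here $\Delta$ is a polynomial in $p,q,e_0,e_1,e_2$, whose value for $p=q$ is
\begin{equation}\label{eq:Delta0}
\Delta=(2p+1)\big(p(2p+1)\chi'(p)-(2p-1)\chi(p)\big).
\end{equation}
\end{thm}

For example, by \eqref{eq:BK} the octagon has $54$ triangulations with $(e_0,e_1,e_2)=(1,2,2)$. By \eqref{eq:tri}, there are $4$, $38$ and $12$ of them with winding number $-2$, $0$ and $2$, respectively.

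The theorem can also be read on the boundary. Going counterclockwise around the polygon, one meets $p-e_i$ edges from $c_{i+1}$ to $c_{i+2}$ and $q-e_i$ edges from $c_{i+2}$ to $c_{i+1}$, with indices modulo~$3$. Thus \eqref{eq:BK} prescribes how often each letter occurs in the cyclic word of colours, while \eqref{eq:tri} prescribes how often each pair of consecutive letters occurs.

\section{Signed refinements of Fu{\ss}--Catalan numbers}\label{sec:gen}

\subsection{Signed Fu{\ss}--Catalan complexes}

Let $d\ge2$. A Fu{\ss}--Catalan complex of index $n\ge1$ is a simplicial $d$-ball with $n$ simplices of dimension $d$ whose $(d-2)$-skeleton lies in its boundary. We call the $d$-simplices \emph{cells} and the $(d-1)$-simplices \emph{facets}. By the decomposition in \cite[Section~2.1]{BK}, these complexes are obtained from one cell by repeatedly gluing a new cell, with one new vertex, to a boundary facet. A \emph{root} is a boundary facet with totally ordered vertices.

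A \emph{signed complex} is a Fu{\ss}--Catalan complex with a proper vertex colouring by $c_0,\dots,c_d$ and a sign on each cell, such that cells sharing a facet have opposite signs. We count signed complexes up to isomorphisms preserving colours and signs. The \emph{type} of a facet is the colour missing from it. A rooted complex becomes a signed complex if we colour its root by $c_1,\dots,c_d$, in this order, and make the cell containing the root positive. So a rooted complex is the same as a signed complex with a distinguished boundary facet of type $c_0$ in a positive cell.

Taking cells as nodes and interior facets as edges identifies signed complexes with trees whose nodes are signed alternately and whose edges are properly coloured by $c_0,\dots,c_d$. An automorphism of such a tree preserves its centre and cannot reverse an edge. It therefore fixes a node, and then, because of the edge colours, every node. Hence signed complexes have no non-trivial automorphisms.

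\subsection{Identifying colours}

Following \cite[Section~2.4]{BK}, we divide $c_0,\dots,c_d$ into consecutive \emph{classes} $0,1,\dots,k$ of positive sizes $\beta_0,\dots,\beta_k$, with $\beta_0+\dots+\beta_k=d+1$. The full colour distribution is the case $k=d$.

Let $\be=(e_0,\dots,e_k)$. We write $F(p,q;\be)$ for the number of rooted complexes with $p$ positive cells, $q$ negative cells, and $e_i+\beta_i$ vertices with colour in class~$i$, $i=0,\dots,k$. We write $W(p,q;\be)$ for the number of signed complexes with the same data. Throughout,
\[
n=p+q,\qquad p_i=\beta_ip-e_i,\qquad q_i=\beta_iq-e_i.
\]

Gluing along a facet of type $c$ creates a vertex of colour $c$. So $e_i$ is the number of interior facets with type in class $i$, and $e_0+\dots+e_k=n-1$. Each interior facet lies in one cell of each sign. Hence $p_i$ and $q_i$ count the boundary facets with type in class $i$ that lie in positive and in negative cells. Leaving aside the trivial case $n=1$, we see that $W(p,q;\be)$ vanishes unless the data are \emph{admissible}, by which we mean that $p,q\ge1$, $\sum e_i=n-1$, and $e_i,p_i,q_i\ge0$ for all $i$.

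Since there are no automorphisms, and since the colours in class $0$ play symmetric roles,
\begin{equation}\label{eq:FW}
F(p,q;\be)=\frac{p_0}{\beta_0}\,W(p,q;\be).
\end{equation}
We state our formulae for $W$, which is symmetric in $p,q$ and invariant under permutations of the pairs $(\beta_i,e_i)$.

\subsection{The joint distribution in arbitrary dimension}

Mark a positive cell in a signed complex. To each vertex outside this cell we give the sign of the cell containing it that is nearest to the marked cell. Each unmarked cell then passes its sign to exactly one vertex. Put
\begin{align*}
J^{P,Q}(a,b)&=\binom{P-a-1}b\binom{Q-b-1}a,\\
S^{P,Q}(a,b)&=\binom{P-a}b\binom{Q-b}a-\binom{P-a-1}{b-1}\binom{Q-b-1}{a-1},
\end{align*}
where a binomial coefficient is a polynomial in its upper entry, and is $0$ if its lower entry is negative.

\begin{thm}\label{thm:signed}
Let $a_0,\dots,a_k,b_0,\dots,b_k$ be non-negative integers, put $p=1+\sum a_i$ and $q=\sum b_i$, and suppose that $q\ge1$. Then the number of signed complexes with a marked positive cell that have $a_i$ positive and $b_i$ negative vertices with colour in class $i$, $i=0,\dots,k$, is
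\begin{equation}\label{eq:signed}
\frac1q\sum_{i=0}^k\beta_i\,J^{\beta_ip,\beta_iq}(a_i,b_i-1)\prod_{j\ne i}S^{\beta_jp,\beta_jq}(a_j,b_j).
\end{equation}
\end{thm}

\begin{cor}\label{cor:sum}
For admissible data,
\begin{multline}\label{eq:sum}
W(p,q;\be)=\frac1{pq}\bigg(\prod_{j=0}^k\frac{\beta_j}{p_j!\,q_j!}\bigg)\\
\times\sum_{i=0}^k\sum_{\mathbf a,\mathbf b}\ \prod_{j=0}^k\frac{(\beta_jp-a_j-1)!\,(\beta_jq-b_j-1)!}{a_j!\,b_j!}
\prod_{j\ne i}(\beta_jpq-a_jq-b_jp),
\end{multline}
where the inner sum is over all non-negative integers $a_j,b_j$ with $\sum a_j=p-1$, $\sum b_j=q-1$ and $a_j+b_j=e_j-\delta_{ij}$ for all $j$. Every term is non-negative.
\end{cor}

For $k=0$ there is one term, and \eqref{eq:FW} gives \eqref{eq:Callan}. Summing over $p$ gives the theorems of \cite{BK}; see \eqref{eq:BKgen}.

\subsection{Singling out one colour}

The next formula, together with \eqref{eq:FW}, refines both parts of \cite[Theorem~1.2]{BK}, and it holds in every dimension.

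\begin{thm}\label{thm:one}
Let $k=1$, $\beta_0=1$ and $\beta_1=d$. Then, for admissible data,
\[
W(p,q;\be)=d\big((d-1)(n-e_0)+1\big)\,
\frac{((d-1)p)!\,((d-1)q)!\,((d-1)n+e_0)!}{((d-1)n+1)!\;e_0!\,p_0!\,q_0!\,p_1!\,q_1!}.
\]
\end{thm}

\subsection{Asymptotics, and the existence of closed formulae}

Put
\[
f_i=\beta_in-2e_i,\qquad \Theta=\sum_{i=0}^k\frac{e_i(\beta_in-e_i)}{f_i}.
\]

\begin{thm}\label{thm:asy}
Fix $\beta_0,\dots,\beta_k$ and $\varepsilon>0$. As $n\to\infty$, uniformly for admissible data with $e_i,p_i,q_i\ge\varepsilon n$ for all $i$,
\begin{equation}\label{eq:asy}
W(p,q;\be)\sim\frac{(2\pi pq)^{k/2}}{n^2}\Big(\frac{p^pq^q}{n^n}\Big)^{d-1}\sqrt\Theta\;
\prod_{i=0}^k\frac{\beta_i\sqrt{f_i}\,(\beta_in-e_i-1)!}{e_i!\,p_i!\,q_i!}.
\end{equation}
\end{thm}

For fixed class sizes, regard $F$ as a function of $\mathbf w=(p,e_0,\dots,e_k)\in\mathbb Z^{k+2}$, with $n=1+\sum e_i$ and $q=n-p$. By a \emph{closed formula} we mean a finite sum of terms
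\begin{equation}\label{eq:term}
R(\mathbf w)\,z_1^{w_1}\cdots z_{k+2}^{w_{k+2}}\prod_j\Gamma(\ell_j(\mathbf w))^{\pm1},
\end{equation}
where $R$ is a non-zero rational function over $\mathbb C$, the $z_i$ are non-zero real numbers, and the $\ell_j$ are finitely many non-constant affine forms with rational coefficients.

Write $\bar\ell$ for the linear part of an affine form $\ell$. Let $\mathcal C\subset\mathbb R^{k+2}$ be the open cone on which all $\bar e_i,\bar p_i,\bar q_i$ are positive. It contains the point $p=1/2$, $e_i=\beta_i/(d+1)$.

\begin{thm}\label{thm:no}
The numbers $F(p,q;\be)$, for admissible data, are given by a closed formula if and only if $(\beta_0,\dots,\beta_k)$ is, up to order, one of
\[
(d+1),\qquad(1,d),\qquad(1,1,1).
\]
In all other cases the following stronger statement holds. For every non-empty open subcone $\mathcal C'$ of $\mathcal C$ and every integer $m\ge1$, no closed formula is defined and equal to $F$ at all sufficiently distant points of $\mathcal C'\cap m\mathbb Z^{k+2}$ outside an algebraic hypersurface.
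\end{thm}

In particular, Theorem~\ref{thm:tri} has no analogue for the full colour distribution in any dimension $d\ge3$. This remains so if one allows case distinctions by finitely many linear inequalities and congruences.

\section{Generating functions and Lagrange--Good inversion in two variables}\label{sec:LG}

We use the Lagrange--Good formula \cite{Go} in the following form. Let $\Phi,\Psi$ be power series in $X,Y$ over a commutative $\mathbb Q$-algebra, with constant term $1$, and put $u=X/\Phi$, $v=Y/\Psi$. Every power series $G$ in $X,Y$ is then a power series in $u,v$, and
\begin{equation}\label{eq:LG}
[u^pv^q]\,G=[X^{-1}Y^{-1}]\ \frac G{u^{p+1}v^{q+1}}\,\frac{\partial(u,v)}{\partial(X,Y)}.
\end{equation}

Let $g(X,Y)$ and $h(X,Y)$ be the power series without constant term defined by
\[
X=g(1+h),\qquad Y=h(1+g).
\]
The Jacobian $\partial(X,Y)/\partial(g,h)$ is $1+g+h=(1+g)(1+h)-gh$, and inverting the Jacobian matrix gives
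\begin{equation}\label{eq:dlog}
\partial_Y\log(1+h)=\frac1{1+g+h}.
\end{equation}
By \eqref{eq:LG}, we have $[X^aY^b]\,G=[g^ah^b]\,G\,(1+g+h)(1+h)^{-a-1}(1+g)^{-b-1}$. Therefore
\begin{equation}\label{eq:JS}
\begin{split}
\frac{(1+h)^P(1+g)^Q}{1+g+h}&=\sum_{a,b\ge0}J^{P,Q}(a,b)X^aY^b,\\
(1+h)^P(1+g)^Q&=\sum_{a,b\ge0}S^{P,Q}(a,b)X^aY^b.
\end{split}
\end{equation}
These expansions are classical; the first is a form of Jacobi's generating function for his polynomials (see also \cite{Carl}). We denote their homogeneous components of degree $e$ by $J_e^{P,Q}$ and $S_e^{P,Q}$, with $J_{-1}^{P,Q}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Give weight $u$ to positive cells and $v$ to negative cells, and weights $x_i$ and $y_i$ to positive and negative vertices of class $i$. Let $U$ be the generating function of signed complexes with a marked positive cell. Define $V$ in the same way for a marked negative cell.

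Let $g_i$ be the generating function of the non-empty branches that can be glued to a given facet of a negative cell, if the type of that facet is in class $i$. Let $h_i$ be the corresponding series for a positive cell. A marked cell can receive a branch at each of its facets, and the first cell of a branch at each facet but one. Hence
\[
U=u\prod_j(1+h_j)^{\beta_j},\quad V=v\prod_j(1+g_j)^{\beta_j},\quad
g_i=\frac{x_iU}{1+h_i},\quad h_i=\frac{y_iV}{1+g_i}.
\]
The last two equations say that $g_i=g(x_iU,y_iV)$ and $h_i=h(x_iU,y_iV)$. Renaming $U,V$ as $X,Y$, we are in the situation of \eqref{eq:LG}, with
\[
\Phi=\prod_j\big(1+h(x_jX,y_jY)\big)^{\beta_j},\qquad
\Psi=\prod_j\big(1+g(x_jX,y_jY)\big)^{\beta_j}.
\]
The formula for the inverse of a $2\times2$ matrix gives
\[
\frac{\partial X}{\partial v}\,\frac{\partial(u,v)}{\partial(X,Y)}=-\frac{\partial u}{\partial Y}=u\,\partial_Y\log\Phi.
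\]
Applying \eqref{eq:LG} to $\partial X/\partial v$, we obtain
\[
q\,[u^pv^q]\,U=[u^pv^{q-1}]\,\frac{\partial X}{\partial v}=[X^{p-1}Y^{q-1}]\ \Phi^p\Psi^q\,\partial_Y\log\Phi.
\]
By \eqref{eq:dlog}, $\partial_Y\log\Phi=\sum_i\beta_iy_i/(1+g_i+h_i)$. Extracting the coefficient of $\prod x_j^{a_j}y_j^{b_j}$ by means of \eqref{eq:JS} yields \eqref{eq:signed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The sum of \eqref{eq:signed} over all choices with given $p,q$ and with $a_j+b_j=e_j$ is $pW(p,q;\be)$. Thus
\begin{equation}\label{eq:coef}
pq\,W(p,q;\be)=[X^{p-1}Y^{q-1}]\sum_{i=0}^k\beta_i\,J_{e_i-1}^{\beta_ip,\beta_iq}\prod_{j\ne i}S_{e_j}^{\beta_jp,\beta_jq}.
\end{equation}
For $e\le\min(P,Q)$, $0\le a<P$ and $0\le b<Q$, put
\begin{equation}\label{eq:rho}
\rho=\frac{(P-a-1)!\,(Q-b-1)!}{a!\,b!\,(P-e)!\,(Q-e)!}.
\end{equation}
Then $J^{P,Q}(a,b)=\rho$ if $a+b=e-1$, and $S^{P,Q}(a,b)=(PQ-aQ-bP)\rho$ if $a+b=e$. Substitution into \eqref{eq:coef} gives \eqref{eq:sum}. The terms are non-negative because $a_jq+b_jp\le e_j\max(p,q)\le\beta_jpq$.
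\end{proof}

Let us indicate how the formulae of \cite{BK} appear here. If $u=v$ and $y_i=x_i$, then $U=V$ and $U=u\Phi(U,U)$. For $e<m$ we have $[X^e](1+g(X,X))^m=\frac m{m-e}\binom{m-e}e$, so ordinary Lagrange inversion evaluates $\sum_ppW(p,n-p;\be)$. By the symmetry of $W$, this sum equals $\frac n2\sum_pW(p,n-p;\be)$. With \eqref{eq:FW} we get
\begin{equation}\label{eq:BKgen}
\sum_{p+q=n}F(p,q;\be)=n^{k-1}\binom{\beta_0n-e_0-1}{e_0}\prod_{i=1}^k\frac{\beta_i}{\beta_in-e_i}\binom{\beta_in-e_i}{e_i},
\end{equation}
which is \cite[Theorem~2.2]{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $e=e_0$, $P=(d-1)p$, $Q=(d-1)q$ and $M=P+Q+2$. In \eqref{eq:sum} write $(a_0,b_0)=(a,b)$, so that $(a_1,b_1)=(p-1-a,q-1-b)$. The product of the factorial quotients in the inner sum becomes $\omega(a,b)=(P+a)!\,(Q+b)!/(a!\,b!)$, and the double sum is
\begin{equation}\label{eq:two}
\sum_{a+b=e-1}\omega(a,b)\big((d-2)pq+n+aq+bp\big)+\sum_{a+b=e}\omega(a,b)(pq-aq-bp).
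\end{equation}
Here we have dropped the conditions $a<p$ and $b<q$. Since $e\le\min(p,q)$, this can only add the terms $(a,b)=(p,0)$ and $(0,q)$ to the second sum, and these vanish.

By the Chu--Vandermonde identity,
\[
\sum_{a+b=m}\omega(a,b)=\frac{P!\,Q!\,(M+m-1)!}{m!\,(M-1)!}.
\]
By the same identity, inserting the factor $aq+bp$ multiplies this sum by $m\lambda/M$, where $\lambda=(P+1)q+(Q+1)p=2(d-1)pq+n$. So \eqref{eq:two} equals $P!\,Q!\,(M+e-2)!/(e!\,(M-1)!)$ times
\[
e\Big((d-2)pq+n+\frac{(e-1)\lambda}M\Big)+(M+e-1)\Big(pq-\frac{e\lambda}M\Big)
=pq\big((d-1)(n-e)+1\big).
\]
Multiplication by the prefactor in \eqref{eq:sum} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:tri}}\label{sec:tri}

In this section $d=k=2$ and $\beta_0=\beta_1=\beta_2=1$. Formula \eqref{eq:coef} then involves products of three Jacobi polynomials with negative integer parameters. Integrals of such products satisfy a three-term recurrence \cite{Hy} and are in general ${}_9F_8$ series \cite{Ra}. We do not use these results. Instead we show, by integration by parts, that the condition $e_0+e_1+e_2=n-1$ leads to two-term recurrences. The contiguous relations that we need are collected in Proposition~\ref{prop:cont} at the end of the section.

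\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let the data be admissible, and put
\[
c=\frac{2\,(2p-1)!!\,(2q-1)!!}{(n+1)!}\prod_{i=0}^2\frac{(n-1-e_i)!}{(2e_i+1)!!\,p_i!\,q_i!}.
\]
By \eqref{eq:FW}, it suffices to show that $W=W(p,q;\be)$ equals $c\Delta$. Whenever $i$ is given, $j$ and $l$ denote the other two elements of $\{0,1,2\}$. For $P,Q\ge1$ and non-negative integers $m_0,m_1,m_2$ with sum $P+Q-2$, let
\[
I(P,Q;m_0,m_1,m_2)=[X^{P-1}Y^{Q-1}]\ J_{m_0}^{P,Q}J_{m_1}^{P,Q}J_{m_2}^{P,Q}.
\]

\medskip\noindent\emph{Step 1: integration by parts.}
Set $X=x$ and $Y=1+x$, so that $\partial_X+\partial_Y$ becomes $d/dx$. For a Laurent polynomial $G$ in $X,Y$, let
\[
\res G=\operatorname{Res}_{x=0}\ G\,x^{-p}(1+x)^{-q}.
\]
If $G$ is homogeneous of degree $n-2$, then $\res G=[X^{p-1}Y^{q-1}]\,G$. Indeed, $x^{m-1}(1+x)^{-m-1}$ has residue $1$ if $m=0$, and is the derivative of $\frac1m(x/(1+x))^m$ otherwise. Since derivatives have no residue, for every $G$ we also have
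\begin{equation}\label{eq:parts}
\res{G'-pG/X-qG/Y}=0.
\end{equation}

Let $A_i,B_i$ be the polynomials $A,B$ of Proposition~\ref{prop:cont} with $e=e_i$. By that proposition, $S_{e_i}^{p,q}$, $J_{e_i}^{p,q}$ and $J_{e_i-1}^{p,q}$ specialise to
\[
\sS_i=pA_i+qB_i,\qquad\sJ_i=q_iA_i+p_iB_i,\qquad\sK_i=(n-e_i)(B_i-A_i),
\]
respectively. So \eqref{eq:coef} reads
\begin{equation}\label{eq:Wres}
pq\,W=\sum_i\res{\sK_i\sS_j\sS_l}.
\end{equation}
We shall express everything through the two numbers
\begin{equation}\label{eq:IAB}
I_A=\res{\frac{A_0A_1A_2}Y}=\frac{I(p,q+1;\be)}{\chi(n)},\qquad
I_B=\res{\frac{B_0B_1B_2}X}=\frac{I(p+1,q;\be)}{\chi(n)}.
\end{equation}

Consider the eight-dimensional space of formal expressions that are linear in each of the three pairs of symbols $(A_i,B_i)$. Let $\cP$ and $\cQ$ act on it as the derivations with
\[
\cP A_i=pA_i-p_iB_i,\quad\cP B_i=0,\qquad\cQ A_i=0,\quad\cQ B_i=qB_i-q_iA_i.
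\]
By \eqref{eq:ode}, every $G$ in this space satisfies $G'=(\cP G)/X+(\cQ G)/Y$ once the polynomials are substituted for the symbols. Hence \eqref{eq:parts} allows us to define
\begin{equation}\label{eq:z1}
Z(G)=\res{\frac{(\cQ-q)G}Y}=-\res{\frac{(\cP-p)G}X}.
\end{equation}
Applying \eqref{eq:parts} to $XG$, and using $X/Y=1-1/Y$, we get a third expression,
\begin{equation}\label{eq:z2}
Z(G)=\res{(\cP+\cQ-n+1)G}.
\end{equation}

Each of the eight monomials contains at most one $B$ or at most one $A$; this is where the number of colours matters. The first expression in \eqref{eq:z1} gives $Z(A_0A_1A_2)=-qI_A$ and $Z(B_iA_jA_l)=-q_iI_A$. The second gives $Z(B_0B_1B_2)=pI_B$ and $Z(A_iB_jB_l)=p_iI_B$. Consequently, for $G=\prod_i(\lambda_iA_i+\mu_iB_i)$,
\begin{equation}\label{eq:z3}
Z(G)=-\Big(q\lambda_0\lambda_1\lambda_2+\sum_iq_i\mu_i\lambda_j\lambda_l\Big)I_A
+\Big(p\mu_0\mu_1\mu_2+\sum_ip_i\lambda_i\mu_j\mu_l\Big)I_B.
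\end{equation}

\medskip\noindent\emph{Step 2: three relations.}
Directly from the definitions,
\[
(\cP+\cQ)\sJ_i=e_i\sJ_i,\quad(\cP+\cQ)\sK_i=(n-e_i)\sK_i,\quad(\cP+\cQ)\sS_i=e_i\sS_i+(q-p)\sK_i.
\]
We compare \eqref{eq:z2} with \eqref{eq:z3} for three choices of $G$, using
\[
\sum e_i=n-1,\qquad q+\sum p_i=2p+1,\qquad p+\sum q_i=2q+1.
\]
For $G=\sJ_0\sJ_1\sJ_2$, the value of \eqref{eq:z2} is $0$. Since $\chi(p)=p_0p_1p_2$ and $\chi(q)=q_0q_1q_2$, we obtain
\begin{equation}\label{eq:R1}
(2p+1)\chi(q)\,I_A=(2q+1)\chi(p)\,I_B.
\end{equation}
For $G=\sS_0\sS_1\sS_2$, the value of \eqref{eq:z2} is $(q-p)pq\,W$, by \eqref{eq:Wres}. Hence
\begin{equation}\label{eq:R2}
(p-q)\,W=p(2q+1)\,I_A-q(2p+1)\,I_B.
\end{equation}
Finally, if $e_0\ge1$, the choice $G=\sK_0\sJ_1\sJ_2$ gives
\begin{multline}\label{eq:R3}
(n-2e_0)\,I(p,q;e_0-1,e_1,e_2)\\
=(n-e_0)\big(q_1q_2(2e_0+1+p-q)\,I_A+p_1p_2(2e_0+1+q-p)\,I_B\big).
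\end{multline}

\medskip\noindent\emph{Step 3: a product formula for $I$.}
We claim that, if $m_0+m_1+m_2=P+Q-2$ and $0\le m_i<\min(P,Q)$, then
\begin{multline}\label{eq:I}
I(P,Q;m_0,m_1,m_2)\\
=\frac{2\,(2P-1)!!\,(2Q-1)!!}{(P+Q)!}\prod_{i=0}^2\frac{(P+Q-1-m_i)!}{(2m_i+1)!!\,(P-1-m_i)!\,(Q-1-m_i)!}.
\end{multline}
We use induction on $P+Q$. By symmetry we may assume that $P\le Q$ and $m_0\ge m_1\ge m_2$.

If $m_1=Q-1$, then $P=Q$ and $(m_0,m_1,m_2)=(P-1,P-1,0)$. Since $J_{P-1}^{P,P}=\sum_{a+b=P-1}X^aY^b$, both sides of \eqref{eq:I} equal $P$. This includes the initial case $P=Q=1$.

Otherwise $m_1,m_2\le Q-2$ and $m_0\ge1$. We apply Step~2 with $p=P$, $q=Q-1$ and $e_i=m_i$. These data are admissible, and the numbers $p_0,p_1,p_2,q_1,q_2$ and $n-2e_0=p_0+q_0$ are positive. By \eqref{eq:R1}, there is a number $\kappa$ with $I_A=\kappa(2q+1)\chi(p)$ and $I_B=\kappa(2p+1)\chi(q)$. We insert this into \eqref{eq:R3} and use the identity
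\[
(2q+1)p_0(2e_0+1+p-q)+(2p+1)q_0(2e_0+1+q-p)=(2e_0+1)(n+1)(n-2e_0).
\]
The result is
\[
I(p,q;e_0-1,e_1,e_2)=\kappa\,(n-e_0)(2e_0+1)(n+1)\,p_1p_2q_1q_2.
\]
On the other hand, $I(p,q+1;\be)=\kappa(2q+1)\chi(p)\chi(n)$ by \eqref{eq:IAB}. Therefore
\[
I(p,q+1;\be)=\frac{(2q+1)\,p_0\,(n-e_1)(n-e_2)}{(n+1)(2e_0+1)\,q_1q_2}\;I(p,q;e_0-1,e_1,e_2).
\]
The induction hypothesis applies to the last factor, and the right-hand side of \eqref{eq:I} satisfies the same recurrence. This proves \eqref{eq:I}.

\medskip\noindent\emph{Step 4: the case $p\ne q$.}
Both $W$ and $c\Delta$ are symmetric in $p,q$, so let $p>q$. Then \eqref{eq:I} applies to $I(p,q+1;\be)$ and gives $I_A=c(2q+1)\chi(p)$. As $\chi(p)\ne0$, relation \eqref{eq:R1} gives $I_B=c(2p+1)\chi(q)$. Now \eqref{eq:R2} is the assertion $W=c\Delta$.

\medskip\noindent\emph{Step 5: the case $p=q$.}
We claim that
\begin{equation}\label{eq:pp}
\res{\sK_i\sS_j\sS_l}=p^2c\,(n+1)(n-e_i)(2e_i+1)\,p_jp_l.
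\end{equation}
If $p_j=0$, then $e_j=p$. Since $S^{p,p}(a,p-a)=0$ for $0<a<p$, the polynomial $S_p^{p,p}$ involves only $X^p$ and $Y^p$, and so both sides of \eqref{eq:pp} vanish. The same holds if $p_l=0$.

If $p_jp_l\ne0$, then $e_i\ge1$, and $\sS_j=p\sJ_j/p_j$, $\sS_l=p\sJ_l/p_l$. The left-hand side of \eqref{eq:pp} is then $p^2I(p,p;e_i-1,e_j,e_l)/(p_jp_l)$, and the claim follows from \eqref{eq:I}.

We have $(n-e_i)(2e_i+1)=p(2p+1)+p_i(1-2p_i)$ and $\sum p_i=p+1$. Hence \eqref{eq:Wres} and \eqref{eq:pp} give
\[
W=c\,(2p+1)\big(p(2p+1)\chi'(p)-(2p-1)\chi(p)\big),
\]
which is $c\Delta$ by \eqref{eq:Delta0}.
\end{proof}

\begin{prop}\label{prop:cont}
Let $p,q,e$ be integers with $0\le e<n=p+q$. Put $A=J_e^{p,q+1}/(n-e)$, $B=J_e^{p+1,q}/(n-e)$ and $D=\partial_X+\partial_Y$. Then
\begin{gather}
S_e^{p,q}=pA+qB,\qquad J_e^{p,q}=(q-e)A+(p-e)B,\label{eq:c1}\\
(Y-X)J_{e-1}^{p,q}=(n-e)(B-A),\label{eq:c2}\\
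X\,DA=pA-(p-e)B,\qquad Y\,DB=qB-(q-e)A.\label{eq:ode}
\end{gather}
\end{prop}

\begin{proof}
After multiplication by $n-e$, all assertions are polynomial identities in $p,q$ for fixed $e$. So we may assume that $p,q>e$. Let $a+b=e$, and let $\rho$ be as in \eqref{eq:rho} with $(P,Q)=(p,q)$. The coefficients of $X^aY^b$, divided by $\rho$, are as follows:
\[
\begin{array}{ll@{\qquad\quad}ll}
(n-e)A:&(p-e)(q-b),&(n-e)B:&(q-e)(p-a),\\[2pt]
S_e^{p,q}:&pq-aq-bp,&J_e^{p,q}:&(p-e)(q-e),\\[2pt]
YJ_{e-1}^{p,q}:&b(q-b),&XJ_{e-1}^{p,q}:&a(p-a),\\[2pt]
(n-e)X\partial_XA:&a(p-e)(q-b),&(n-e)X\partial_YA:&a(p-e)(p-a).
\end{array}
\]
Now \eqref{eq:c1}, \eqref{eq:c2} and the first equation in \eqref{eq:ode} follow from $(p-a)+(q-b)=n-e$ and
\begin{align*}
p(p-e)(q-b)+q(q-e)(p-a)&=(n-e)(pq-aq-bp),\\
(q-e)(p-a)-(p-e)(q-b)&=b(q-b)-a(p-a),\\
p(q-b)-(q-e)(p-a)&=a(n-e).
\end{align*}
The second equation in \eqref{eq:ode} follows from the first by exchanging $(p,X)$ and $(q,Y)$.
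\end{proof}

\section{Proof of Theorem~\ref{thm:asy}}\label{sec:asy}

We apply Laplace's method to the inner sum in \eqref{eq:sum}, for fixed $i$. Put
\[
\xi=\frac pn,\qquad\eta=\frac qn,\qquad H=\xi^\xi\eta^\eta,\qquad m_j=\beta_jn-e_j,\qquad\theta_j=\frac{e_jm_j}{f_j},
\]
so that $\Theta=\sum\theta_j$ and $1/\theta_j=1/e_j-1/m_j$. By hypothesis, all of $p,q,e_j,m_j,f_j,\theta_j$ are of exact order $n$. With factorials defined by the gamma function, let
\[
r_j(a,b)=\frac{(\beta_jp-a)!\,(\beta_jq-b)!}{a!\,b!}.
\]
The summand in \eqref{eq:sum} is $E\prod_jr_j(a_j,b_j)$, where
\[
E=\frac{\prod_{j\ne i}(\beta_jpq-a_jq-b_jp)}{\prod_j(\beta_jp-a_j)(\beta_jq-b_j)}.
\]
Write $a_j=\xi e_j+s_j$ and $b_j=\eta e_j+t_j$. The conditions of summation become
\begin{equation}\label{eq:st}
s_j+t_j=-\delta_{ij},\qquad\sum s_j=-\eta,\qquad\sum t_j=-\xi.
\end{equation}

Suppose first that $\mathbf s=(s_0,\dots,s_k)$ is a real vector of size $O(\sqrt n)$. Stirling's formula gives, uniformly,
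\[
r_j(a_j,b_j)\sim\frac{m_j!}{e_j!}\sqrt{\frac{m_j}{e_j}}\;H^{f_j}\,
(\xi^2e_jm_j)^{-s_j}(\eta^2e_jm_j)^{-t_j}\exp\Big(-\frac{s_j^2}{2\xi\eta\theta_j}\Big).
\]
By \eqref{eq:st}, the product over $j$ of the factors with exponents $-s_j$ and $-t_j$ is independent of $\mathbf s$. It equals $\xi^{2\eta}\eta^{2\xi}e_im_i=(\xi\eta)^2H^{-2}e_im_i$. Moreover,
\begin{equation}\label{eq:E}
E\sim\frac1{\xi\eta nf_i}\prod_j\frac{nf_j}{m_j^2},
\end{equation}
and $\sum f_j=(d-1)n+2$. So the summand is asymptotic to
\begin{equation}\label{eq:local}
\xi\eta\,n^k\,\theta_i\,H^{(d-1)n}\prod_j\frac{\sqrt{f_j}\,(m_j-1)!}{e_j!\,\sqrt{\theta_j}}
\exp\Big(-\frac{s_j^2}{2\xi\eta\theta_j}\Big).
\end{equation}

Next we bound the tails. Along a line $a+b=e_j-\delta_{ij}$, the second derivative of $\log r_j$ with respect to $a$ is
\[
\tau(\beta_jp-a+1)-\tau(b+1)+\tau(\beta_jq-b+1)-\tau(a+1),\qquad\tau(x)=\sum_{m\ge0}\frac1{(x+m)^2}.
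\]
For $a,b\ge0$ we have $\beta_jp-a\ge b+p_j$ and $\beta_jq-b\ge a+q_j$, with $p_j,q_j\ge\varepsilon n$. Hence this derivative is at most $-c_1/n$ for a constant $c_1>0$.

Thus $\sum_j\log r_j$ has Hessian at most $-c_1/n$ on the convex set of non-negative real $a_j,b_j$ satisfying \eqref{eq:st}. By the estimate above, it varies by $O(1)$ on $|\mathbf s|\le\sqrt n$. By concavity, its gradient at a point with $\mathbf s=O(1)$ is therefore $O(n^{-1/2})$. Also, on the whole range of summation, $E$ is at most a constant times the right-hand side of \eqref{eq:E}. It follows that every summand is $O(\exp(-c_2|\mathbf s|^2/n))$ times the value of \eqref{eq:local} at $\mathbf s=0$, for some $c_2>0$.

By dominated convergence, we may now replace the sum over $s_1,\dots,s_k$ by the Gaussian integral, with $s_0=-s_1-\dots-s_k$:
\[
\sum_{\mathbf s}\prod_{j=0}^k\exp\Big(-\frac{s_j^2}{2\xi\eta\theta_j}\Big)\sim(2\pi\xi\eta)^{k/2}\Big(\frac{\theta_0\cdots\theta_k}\Theta\Big)^{1/2}.
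\]
Summation over $i$ turns the factor $\theta_i$ in \eqref{eq:local} into $\Theta$. Multiplying by the prefactor in \eqref{eq:sum}, and using $pq=\xi\eta n^2$ and $H^n=p^pq^q/n^n$, we obtain \eqref{eq:asy}.\qed

\section{Proof of Theorem~\ref{thm:no}}\label{sec:no}

In the three listed cases, closed formulae are given by \eqref{eq:Callan}, by Theorem~\ref{thm:one} with \eqref{eq:FW}, and by Theorem~\ref{thm:tri}.

In every other case there is a set $\mathcal I$ of classes such that both $\mu=\sum_{i\in\mathcal I}\beta_i$ and $\mu'=d+1-\mu$ are at least $2$. Indeed, either some $\beta_i$ lies between $2$ and $d-1$, or all $\beta_i$ are $1$ and $d\ge3$. Suppose that a closed formula exists on $\mathcal C'\cap m\mathbb Z^{k+2}$, in the sense of the theorem. We shall show that it cannot produce the factor $\sqrt\Theta$ in \eqref{eq:asy}.

\medskip\noindent\emph{Step 1: expansions along rays.}
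After replacing $m$ by a multiple and shrinking $\mathcal C'$, we may assume that the coordinates and all the forms $\bar\ell_j$ take even integer values on $m\mathbb Z^{k+2}$, and that no $\bar\ell_j$ vanishes or changes sign on $\mathcal C'$. We may then take all $z_i$ in \eqref{eq:term} to be positive. By the reflection formula for the gamma function, and after discarding terms that vanish far out on every lattice ray, we may also take all $\bar\ell_j$ to be positive.

Let $\mathcal N$ be the set of $\nu\in\mathcal C'\cap m\mathbb Z^{k+2}$ that are not zeros of the leading homogeneous part of the equation of the excluded hypersurface, or of the numerator or denominator of any $R$. This set is Zariski dense. For $\nu\in\mathcal N$, the formula holds at $t\nu$ for all large integers $t$.

Call a function of $\nu$ \emph{elementary} if it is a rational function times a product of rational powers of real linear forms that are positive on $\mathcal C'$. By Stirling's series, each term $T$ of the formula has an asymptotic expansion
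\begin{equation}\label{eq:Texp}
T(t\nu)\sim t^{\kappa_Tt}\Lambda_T^t\sum_{r\ge0}C_{T,r}(\nu)\,t^{\alpha_T-r}.
\end{equation}
Here $\kappa_T\in\mathbb R$ and $\Lambda_T>0$ depend on $\nu$, the exponent $\alpha_T$ does not, and the $C_{T,r}$ are elementary. Likewise, Theorem~\ref{thm:asy} and \eqref{eq:FW} give
\begin{equation}\label{eq:Fexp}
F(t\nu)\sim\Lambda^t\,t^\alpha\,C(\nu)\sqrt{\bar\Theta(\nu)},\qquad
\bar\Theta=\sum_i\frac{\bar e_i(\beta_i\bar n-\bar e_i)}{\beta_i\bar n-2\bar e_i},
\end{equation}
where $\Lambda>0$ depends on $\nu$, the exponent $\alpha$ does not, and $C$ is elementary and positive. No factor $t^{\kappa t}$ occurs, because $\beta_in-e_i=e_i+p_i+q_i$.

\medskip\noindent\emph{Step 2: terms that grow too fast cancel.}
We use a standard elimination argument for hypergeometric terms (cf.\ \cite{PWZ}). Fix $\nu\in\mathcal N$. For each term, $T((t+1)\nu)/T(t\nu)$ is a rational function of $t$. Put two terms in the same group if their quotient along the ray is a rational function of $t$ for large $t$. Terms in the same group have the same pair $(\kappa_T,\Lambda_T)$. Let $G_1(t),\dots,G_r(t)$ be those sums of groups that are not eventually zero. Each is a non-zero rational multiple of any member of its group.

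The operator
\[
\varphi(t)\longmapsto\varphi(t+1)-\frac{G_r(t+1)}{G_r(t)}\,\varphi(t)
\]
annihilates $G_r$ and multiplies every other $G_j$ by a non-zero rational function. Repeating this, we express any one of the $G_j$ as a $\mathbb C(t)$-linear combination of $F(t\nu),\dots,F((t+r-1)\nu)$. By \eqref{eq:Fexp}, each $G_j(t)/\Lambda^t$ thus grows at most polynomially. So the terms with $(\kappa_T,\Lambda_T)$ lexicographically larger than $(0,\Lambda)$ sum to zero for large $t$.

The terms with a smaller pair are exponentially negligible. Let $\mathcal T(\nu)$ be the set of terms with $(\kappa_T,\Lambda_T)=(0,\Lambda)$. Comparing the coefficients of $\Lambda^tt^\alpha$ in \eqref{eq:Texp} and \eqref{eq:Fexp}, we get
\begin{equation}\label{eq:compare}
C(\nu)\sqrt{\bar\Theta(\nu)}-\sum_{T\in\mathcal T(\nu)}C_{T,\alpha_T-\alpha}(\nu)=0,
\end{equation}
where $C_{T,r}=0$ unless $r$ is a non-negative integer.

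\medskip\noindent\emph{Step 3: the factorisation of $\bar\Theta$.}
There are finitely many possibilities for $\mathcal T(\nu)$, so one of them occurs on a Zariski dense subset of $\mathcal N$. Fix it. Let $L_1,L_2,\dots$ be the finitely many real linear forms occurring in the elementary functions in \eqref{eq:compare}, and let $N$ be an even common denominator of their exponents.

Take the product of the left-hand side of \eqref{eq:compare} over all choices of the roots $L_j^{1/N}$ and $\sqrt{\bar\Theta}$. This product is a rational function of $\nu$. It vanishes on a Zariski dense set, and hence identically. One of its factors is therefore zero in an algebraic closure of $\mathbb C(\nu)$, and so
\[
\sqrt{\bar\Theta}\in\mathbb C(\nu)\big(L_1^{1/N},L_2^{1/N},\dots\big).
\]
By Kummer theory, $\bar\Theta^{N/2}$ is an $N$-th power in $\mathbb C(\nu)$ times a product of powers of the $L_j$. Thus every irreducible polynomial that is not a constant multiple of some $L_j$ occurs in $\bar\Theta$ with even multiplicity. It follows that the polynomial
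\[
\Omega=\bar\Theta\prod_i(\beta_i\bar n-2\bar e_i)
\]
is a product of real linear forms times the square of a complex polynomial. In particular, if the restriction of $\Omega$ to a real affine line is not identically zero, then all its non-real zeros have even multiplicity.

Now let $s'=1-s$, and consider a line, with parameter $s$, on which $p$ is constant and
\[
\bar e_i=\frac{\beta_is}\mu\quad(i\in\mathcal I),\qquad\bar e_i=\frac{\beta_is'}{\mu'}\quad(i\notin\mathcal I).
\]
On this line $\bar n=1$, and
\[
\bar\Theta=\frac{s(\mu-s)}{\mu-2s}+\frac{s'(\mu'-s')}{\mu'-2s'}
=\frac{\mu'(\mu-1)s^2+2(\mu-1)(\mu'-1)ss'+\mu(\mu'-1)s'^2}{(\mu-2s)(\mu'-2s')}.
\]
The quadratic form in the numerator has determinant $d(\mu-1)(\mu'-1)$. Since $\mu,\mu'\ge2$, it is positive definite. With $s'=1-s$, it is therefore a polynomial of degree two in $s$ with two simple non-real zeros. These are simple zeros of the restriction of $\Omega$, which is a contradiction.\qed

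\begin{thebibliography}{9}

\bibitem{Ba} R. Bacher, \emph{Fair triangulations}, preprint, 2007, arXiv:0710.0960.

\bibitem{BK} R. Bacher and C. Krattenthaler, \emph{Chromatic statistics for triangulations and Fu{\ss}--Catalan complexes}, Electron. J. Combin. \textbf{18}(1) (2011), \#P152.

\bibitem{Ca} D. Callan, \emph{Flexagons yield a curious Catalan number identity}, preprint, 2010, arXiv:1005.5736.

\bibitem{Carl} L. Carlitz, \emph{Some expansions and convolution formulas related to MacMahon's master theorem}, SIAM J. Math. Anal. \textbf{8} (1977), 320--336.

\bibitem{EMW} T. Einolf, R. Muth and J. Wilkinson, \emph{Injectively $k$-colored rooted forests}, preprint, 2021, arXiv:2107.13417.

\bibitem{Go} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

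\bibitem{Hy} E. A. Hylleraas, \emph{Linearization of products of Jacobi polynomials}, Math. Scand. \textbf{10} (1962), 189--200.

\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger, \emph{$A=B$}, A K Peters, Wellesley, 1996.

\bibitem{Ra} M. Rahman, \emph{A non-negative representation of the linearization coefficients of the product of Jacobi polynomials}, Canad. J. Math. \textbf{33} (1981), 915--928.

\end{thebibliography}

\end{document}
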